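\documentclass[pre,nofootinbib,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Inferring every link and every current of a neuronal network from its global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem for a directed network of Leaky Integrate-and-Fire (LIF) neurons with short-term plasticity and quenched currents. Existing schemes take the global synaptic field as input and estimate the distributions of in-degrees and of currents, which they assume independent. We prove that this field determines the network itself. For every graph, and for almost every choice of the currents and of the unknown initial state, one spontaneous record fixes the adjacency matrix, all currents and the initial state, up to relabelling, as soon as each neuron has fired three times. Two spikes do not suffice in general. The proof is constructive, uses no mean-field approximation, and allows for inhibitory links and subthreshold currents. The graph is still recovered exactly under sufficiently small measurement errors. For $N$ excitatory neurons with suprathreshold currents, a precision of order $N^{-3}$ is enough to assign every spike to its neuron. On dense random graphs with a modulated field, this yields the joint distribution of degrees and currents with an error of order $N^{-1/2}$.
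\end{abstract}

\maketitle

The activity of a neuronal population depends on how its cells are wired and on how excitable each of them is. Many recording techniques see only a sum over the population. It is therefore natural to ask how much of the wiring and of the excitability can be read back from such a sum.

For Leaky Integrate-and-Fire (LIF) neurons with short-term plasticity, the question has been approached through the Heterogeneous Mean-Field (HMF) approximation, which gives an estimate of the in-degree distribution from the global synaptic field \cite{Burioni,diVolo1,diVolo2}. Adam {\it et al.} \cite{Adam} added quenched disorder in the currents. They showed numerically that the distributions $P(\tilde k)$ of rescaled degrees and $P(a)$ of currents can both be recovered when degree and current are independent. Chicchi {\it et al.} \cite{Chicchi} extended that scheme to excitatory and inhibitory populations. These methods return distributions, and are validated by simulation without a proof of uniqueness.

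Methods that resolve single links start from richer data. Most of them need the separate spike trains of the neurons \cite{VanBussel,Monasson,Casadiego,Wakhloo}. In particular, Van Bussel, Kriener and Timme \cite{VanBussel} recover real weights by solving one linear equation per inter-spike interval, which takes about $N$ or more intervals for each of the $N$ neurons. For aggregate data, Kiran and Pereira \cite{Kiran} proved unique reconstruction for a general class of coupled maps. Their theorem uses $N$ experiments, each started by perturbing one chosen node, and a number of different linear measurements larger than twice the maximal out-degree.

Here we keep the model and the input of Ref.~\cite{Adam}, namely one scalar record of spontaneous activity, and recover every link and every current. The main observation is that synaptic depression labels the spikes. Each spike makes the field jump by an amount that depends on the past of the neuron that fired. As a result, three consecutive spikes of one neuron obey an exact identity, which can be used to split the field into spike trains. Two inter-spike intervals of a neuron then fix all of its incoming links. This second step combines the linear equations of Ref.~\cite{VanBussel} with the principle that one generic real measurement can determine a vector of integers \cite{GZ,GKZ}. The difficulty is that our measurements are produced by the network itself, so that their genericity has to be proved.

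We first describe the method and show that it is exact. We then turn to shorter and noisy records. Finally, we obtain error bounds for large networks in which degrees and currents may be correlated. All results are analytical.

\section*{Results}

{\bf The model.} As in Ref.~\cite{Adam}, neuron $i=1,\dots,N$ has a potential $v_i$ and fractions $x_i$, $y_i$, $z_i$ of available, active and inactive synaptic resources \cite{TM}, with $x_i+y_i+z_i=1$. They evolve by
\begin{subequations}\label{model}
\begin{align}
\dot v_i&=a_i-v_i+I_i,\qquad I_i=\frac gN\sum_{j\ne i}A_{ij}y_j,\label{modelv}\\
\dot y_i&=-\lambda y_i+u\,x_iS_i,\\
\dot z_i&=\lambda y_i-\mu z_i .
\end{align}
\end{subequations}
Here $S_i$ is the spike train, $\lambda=1/\tau_{in}$ and $\mu=1/\tau_r$. When $v_i$ reaches $1$ it is reset to $0$, and $y_i$ increases by $ux_i(t^-)$. We assume throughout that
\begin{equation}\label{par}
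g>0,\qquad 0<u<1,\qquad 0<\mu<1,\qquad \lambda>2 .
\end{equation}
This covers the values of Ref.~\cite{Adam}, which are $g=30$, $u=1/2$, $\lambda=5$ and $\mu=5/133$. With $\kappa=\lambda-\mu$, Eq.~(\ref{par}) gives
\begin{equation}\label{kappa}
0<1/\kappa<1<\lambda/\kappa<2 .
\end{equation}

The constants $N,g,u,\lambda,\mu$ are known. The unknowns are the matrix ${\bf A}$ and the vector
\[
\theta=\big(a_i,v_i(0),y_i(0),z_i(0)\big)_{i=1}^N\in\mathbb R^{4N},
\]
subject to $v_i(0)<1$, $y_i(0)\ge0$, $z_i(0)\ge0$ and $y_i(0)+z_i(0)<1$. The currents are arbitrary real numbers. We let ${\bf A}$ be any integer matrix with zero diagonal. The binary matrices of Ref.~\cite{Adam} are a special case, and negative entries describe inhibitory links. ``Almost every'' refers to Lebesgue measure in $\theta$. The input is the global field
\begin{equation}
Y(t)=\frac1N\sum_jy_j(t),\qquad 0\le t\le T .
\end{equation}

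{\bf The three-spike identity.} The field decays at rate $\lambda$, except for upward jumps at the spike times $t_1<t_2<\cdots$. We call the $n$-th jump {\sl event} $n$, and $q_n=N[Y(t_n^+)-Y(t_n^-)]$ its {\sl size}. The neuron that fires is its {\sl owner}, and is not observed. For almost every $\theta$, each event has only one owner (see Methods).

Consider the depletion $d_i=y_i+z_i$. Between spikes of $i$ it obeys $\dot d_i=-\mu z_i$ and coincides with an element of
\[
\mathcal E={\rm span}\{e^{-\mu t},e^{-\lambda t}\}.
\]
A nonzero element of $\mathcal E$ has at most one real zero, so the values at two different times determine a unique element. If $i$ owns event $n$, then
\begin{equation}\label{dq}
d_i(t_n^-)=1-q_n/u,\qquad d_i(t_n^+)=1-q_n/u+q_n ,
\end{equation}
and the event adds $q_nK(t-t_n)$ to $d_i(t)$ for $t>t_n$, where
\begin{equation}
K(t)=\frac{\lambda e^{-\mu t}-\mu e^{-\lambda t}}{\kappa}.
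\end{equation}
We use this formula for all real $t$. The function $K$ has a unique maximum, $K(0)=1$.

Given events $l<m<n$, let $f\in\mathcal E$ be fixed by
\begin{equation}\label{f}
f(t_l)=1-q_l/u+q_l,\qquad f(t_m)=1-q_m/u ,
\end{equation}
and define
\begin{equation}\label{rho}
\rho_{lmn}=f(t_n)+q_mK(t_n-t_m)-(1-q_n/u).
\end{equation}
We call the triple {\sl compatible} if $\rho_{lmn}=0$. Three consecutive spikes of a neuron $i$ are always compatible, because $f=d_i$ on $(t_l,t_m)$. The test involves neither ${\bf A}$ nor $\theta$.

{\bf The inversion method.} The reconstruction has three steps.

{\sl Step 1: spike trains.} For each event $n$, consider the compatible triples $(l,m,n)$. If there are any, take one with the largest $l$ and join its three events. The connected groups of events are the reconstructed spike trains.

{\sl Step 2: synaptic variables.} Let $l,m$ be the first two events in the train of neuron $j$, and take $f$ from Eq.~(\ref{f}). Before $t_l$ one has $d_j=f-q_lK(\cdot-t_l)$. Hence $z_j(0)=-\dot d_j(0)/\mu$ and $y_j(0)=d_j(0)-z_j(0)$. Together with the train, this gives $y_j(t)$ on $[0,T]$.

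{\sl Step 3: links and currents.} On an inter-spike interval of neuron $i$, of length $\Delta$, write $\bar y=\int e^ty\,dt/\int e^t\,dt$. Integrating Eq.~(\ref{modelv}) from reset to threshold gives
\begin{equation}\label{isi}
\frac1{1-e^{-\Delta}}=a_i+\frac gN\sum_{j\ne i}A_{ij}\bar y_j .
\end{equation}
Take two consecutive intervals, marked $-$ and $+$. Subtracting their equations removes the current:
\begin{equation}\label{row}
b_i:=\frac1{1-e^{-\Delta^+}}-\frac1{1-e^{-\Delta^-}}=\frac gN\sum_{j\ne i}A_{ij}w_{ij},\qquad w_{ij}=\bar y_j^+-\bar y_j^- .
\end{equation}
Row $i$ of ${\bf A}$ is taken to be the integer solution of this single equation. Then Eq.~(\ref{isi}) gives $a_i$. Finally, $v_i(0)=e^s-\int_0^se^t(a_i+I_i)\,dt$, where $s$ is the first spike time of $i$.

{\bf Proving that the reconstruction is exact.} Step 1 could fail through an accidental compatible triple, and Step 3 through a second integer solution. Two lemmas, proved in the Methods, exclude these failures.

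\begin{lemma}\label{sort}
Fix ${\bf A}$. For almost every $\theta$, each compatible triple $(l,m,n)$ has the following properties, where $i$ is the owner of $n$.
(a) Neuron $i$ fires at least twice in $[t_l,t_n)$.
(b) If $l$ is the second-last spike of $i$ before $n$, then $m$ is the last one.
\end{lemma}

\begin{lemma}\label{indep}
Fix ${\bf A}$. For almost every $\theta$, for every neuron $i$ and any two consecutive intervals of $i$, the numbers $w_{ij}$, $j\ne i$, are linearly independent over the rationals.
\end{lemma}

Our main result follows.

\begin{theorem}\label{main}
Fix any integer matrix ${\bf A}$ with zero diagonal. For almost every $\theta$, and every $T$ such that each neuron fires at least three times in $[0,T]$, Steps 1--3 return $({\bf A},\theta)$ up to a relabelling of the neurons. Moreover, every pair $({\bf A}',\theta')$ with $N$ neurons and the same field on $[0,T]$ is a relabelling of $({\bf A},\theta)$.
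\end{theorem}

{\it Proof.} Call $\theta$ {\sl good} for ${\bf A}$ if no two spikes coincide and the conclusions of both lemmas hold. Let $\theta$ be good. By Lemma~\ref{sort}(a), no compatible triple ends at the first or second spike of a neuron. At any later spike, the triple formed with the two preceding spikes of that neuron is compatible. It has the largest possible $l$ by (a), and it is the only compatible triple with this $l$ by (b). Step 1 therefore returns exactly the trains of the neurons that fire at least three times, and Step 2 is exact. By Lemma~\ref{indep}, Eq.~(\ref{row}) has only one integer solution, so Step 3 is exact.

Suppose that $({\bf A}',\theta')$ has the same field and that $\theta'$ is good for ${\bf A}'$. Step 1 finds $N$ trains, so all neurons of this second network fire three times. The method then returns both pairs from the same input, and they agree up to relabelling. Appendix~\ref{appA} shows that only a null set of $\theta$ can share a field with a pair that is not good. $\square$

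No search over all possible rows is needed. By Lemma~\ref{indep}, the integer relations among the $N$ numbers $(w_{ij})_{j\ne i}$ and $Nb_i/g$ are the multiples of $((A_{ij})_{j\ne i},-1)$. If $N$ real numbers have an integer relation of norm $R$, the PSLQ algorithm finds a relation in $O(N^3+N^2\log R)$ iterations \cite{PSLQ}. In exact real arithmetic, the cost of the method is thus polynomial in the number of events and in $\log(2+\max|A_{ij}|)$.

A neuron that never fires and starts with $y_j(0)=0$ acts neither on $Y$ nor on the other neurons. Such neurons can be deleted, keeping $N$ in the normalizations. The same proof then applies to the remaining subnetwork.

{\bf Testing the method against shorter and noisy records.} The number three in Theorem~\ref{main} cannot be lowered, even for one neuron.

\begin{proposition}\label{sharp}
Let ${\bf A}$ be binary and $g<N$. Suppose that neuron $i$ fires exactly twice in $[0,T]$, that $a_i>1+g/N$, and that $v_i(T)<1-g/N$. Then any one entry $A_{ij}$, $j\ne i$, can be flipped without changing the field on $[0,T]$, by adjusting $a_i$ and $v_i(0)$.
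\end{proposition}

{\it Proof.} The flip changes the input by $\delta I=\pm gy_j/N$. Set $a_i'=a_i-\overline{\delta I}$, with the mean taken over the only inter-spike interval of $i$. Then Eq.~(\ref{isi}) still holds. Choose $v_i'(0)$ so that the new potential equals $1$ at the first spike time. Since $a_i'>1$ and the input is nonnegative, the new potential has positive slope whenever it is at most $1$. It therefore starts below threshold and cannot reach it ahead of either prescribed spike.

After the second spike the new potential exceeds the old one by at most $\sup|\delta I-\overline{\delta I}|\le g/N$. The old one increases to $v_i(T)<1-g/N$, so no third spike occurs. Thus $y_i$ is unchanged, and so are all other neurons. $\square$

These hypotheses hold on an open set of $\theta$ in which all other neurons fire as often as one wishes. It suffices to give them large currents and to stop the record shortly after the second spike of $i$.

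Exact recovery of the graph does not require exact data.

\begin{proposition}\label{noise}
Let ${\bf A}$ be binary and $\theta$ good. Suppose that each neuron fires at least three times before $T$, and that $T$ is not a spike time. There are $\varepsilon_0,C>0$, depending on the network and on $T$, with the following property. If $\varepsilon\le\varepsilon_0$, then samples of $Y$ with time step $h\le\varepsilon$ and errors at most $\varepsilon$ determine ${\bf A}$ exactly and $\theta$ to within $C\varepsilon$, up to relabelling.
\end{proposition}

{\it Proof.} For small $h$, each sampling interval $(t-h,t]$ contains at most one event. The measured value of $Y(t)-e^{-\lambda h}Y(t-h)$ is $q_n/N+O(\varepsilon)$ if the interval contains event $n$, and $O(\varepsilon)$ otherwise. A threshold $\sqrt\varepsilon$ therefore detects all events, with times and sizes correct to $O(\varepsilon)$.

In Step 1, accept a triple when $|\rho_{lmn}|\le\sqrt\varepsilon$. In Step 3, take the binary row with the smallest residual in Eq.~(\ref{row}). There are finitely many residuals, each computed with error $O(\varepsilon)$. For small $\varepsilon$, all decisions thus agree with those made on exact data. Once the trains and ${\bf A}$ are fixed, $\theta$ is a smooth function of the times and sizes. $\square$

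For large $N$ and short records, high precision is unavoidable. A method that reads $B$ bits has at most $2^B$ outputs, and each output is a relabelling of at most $N!$ matrices. Recovering a uniformly random binary ${\bf A}$ with probability $1/2$ thus requires $B\ge N(N-1)-\log_2N!-1$. With $O(N)$ events, any method needs of order $N$ bits per event.

{\bf Analysis of large networks.} Much less precision is needed for the spike trains and for the quantities studied in Ref.~\cite{Adam}, the currents and the rescaled degrees $\tilde k_i=N^{-1}\sum_jA_{ij}$. After Step 1, we apply the HMF replacement $I_i\approx g\tilde k_iY$ \cite{Burioni} to one neuron at a time. Equations (\ref{isi}) and (\ref{row}) then give the estimates
\begin{equation}\label{est}
\hat k_i=\frac{b_i}{g(\bar Y^+-\bar Y^-)},\qquad \hat a_i=\frac1{1-e^{-\Delta^+}}-g\hat k_i\bar Y^+ ,
\end{equation}
where all quantities are computed from the measured events. Let $\gamma_i=|\bar Y^+-\bar Y^-|$ be the measured contrast of the field between the two intervals of neuron $i$. If $\gamma_i=0$, set $\hat k_i=\hat a_i=0$.

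\begin{theorem}\label{large}
Let ${\bf A}$ be binary, $u\le1/2$, $1<a_{min}\le a_i\le a_{max}$, $0\le v_i(0)<1$ and $T>3/(a_{min}-1)$. Let the pairs $(y_i(0),z_i(0))$ be uniform on the triangle $y,z>0$, $y+z<1$, independently of each other and of everything else. Suppose that $Y(0)$ and the time and size of each event in $[0,T]$ are measured with errors at most $\varepsilon$. There are $C$ and $N_0$, depending only on $g,u,\lambda,\mu,a_{min},a_{max},T$, such that the following holds for $N\ge N_0$.

(a) With probability at least $1-CN^3\varepsilon$, a thresholded version of Step 1 recovers all spike trains.

(b) Suppose also that the $A_{ij}$, $j\ne i$, are independent and equal to $1$ with probability $p_i$, where the pairs $(p_i,a_i)$ are fixed arbitrarily. With probability at least $1-CN^3\varepsilon-2e^{-N}$,
\begin{equation}\label{bound}
\frac1N\sum_i\gamma_i^2\left[(\hat k_i-\tilde k_i)^2+(\hat a_i-a_i)^2\right]\le\frac CN .
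\end{equation}
\end{theorem}

The proof is in Appendices~\ref{appB} and \ref{appC}. Thus $O(\log N)$ bits per event suffice. If all $\gamma_i\ge\gamma$, the estimated and true {\sl joint} empirical distributions of $(\tilde k,a)$ are within $\sqrt{C/N}/\gamma$ in quadratic Wasserstein distance, whatever the correlation between degree and current. We do not prove a lower bound on the contrasts, but they are read directly from the data. Their role is natural, since under a constant field the HMF dynamics depends on $\tilde k$ and $a$ only through $a+g\tilde kY$.

\section*{Discussion and conclusion}

In the model of Adam {\it et al.} \cite{Adam}, the global field carries much more than the two distributions that had been extracted from it. Once each neuron has fired three times, it almost surely determines the raster plot, the directed graph, the currents and the initial state. This holds for every size and every graph, with no stimulus and no independence assumption. The extra information lies in the jumps of height $O(1/N)$, which the mean-field limit smooths out.

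The results concern the deterministic model (\ref{model}), with known and identical synaptic constants. They do not cover dynamical noise, arbitrary real weights, or the facilitating synapses of Refs.~\cite{diVolo2,Chicchi}. They also require single jumps to be resolved, so they do not apply directly to wide-field calcium images. Finally, the constant $\varepsilon_0$ of Proposition~\ref{noise} is not explicit. It remains open whether longer records allow the whole graph to be recovered at a precision polynomial in $1/N$.

\section*{Material and Methods}

{\bf Local coordinates.} Fix ${\bf A}$. Call an event {\sl simple} if exactly one neuron is at threshold and its potential arrives there with positive slope. Let $U_n$ be the set of interior points $\theta$ whose first $n$ events exist and are simple. By the implicit function theorem, $U_n$ is open. On it, the owners of these events are locally constant, and their times and sizes are real analytic.

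The passage through a simple event is locally invertible, with an analytic inverse. Indeed, the arrival at $v_i=1$ is transversal. The jump $y_i\mapsto y_i+u(1-y_i-z_i)$ is invertible because $u<1$. The departure from $v_i=0$ is transversal because $I_i$ does not jump, so that the reset raises the slope by one. Near any point of $U_n$, we may therefore replace $\theta$ by either of two systems of analytic coordinates:
\begin{itemize}
\item the currents and the state at a fixed time, which is not an event time and precedes event $n+1$;
\item the currents, the time of one of the first $n$ events, and the state just after it, with the reset potential omitted.
\end{itemize}
We call the chosen time or event the {\sl anchor}.

If the next event after a given state is not simple, then that state lies on an orbit of the spike-free flow through one of the sets $\{v_i=v_j=1\}$ or $\{v_i=1,\ a_i+I_i=1\}$. These sets have codimension two in the space of currents and states, so the orbits form a null set. Using rational anchor times and induction on $n$, all events are simple for almost every $\theta$.

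An analytic function on a connected open set either vanishes identically or has a null zero set. There are countably many events, connected components and integer vectors. To prove the lemmas, it is thus enough to show that no forbidden equation holds throughout a nonempty open subset of some $U_n$ with fixed owners.

{\bf Two deformations.} Neuron $i$ acts on the network only through $y_i$, which does not respond to $a_i$, $v_i$ or $z_i$ between spikes of $i$. Fix an anchor, at time $\tau$. Let $W$ be the open interval between the nearest spikes of $i$ strictly before and strictly after $\tau$, starting from time $0$ if there is no earlier spike. We vary one of the anchored coordinates and freeze the others.

The {\sl $a$-move} varies $a_i$. Inside $W$ only $v_i$ changes. In particular, all synaptic variables and the times and sizes of all events in $W$ stay fixed. The spikes that bound $W$ move with nonzero speed, since $\partial v_i(t)/\partial a_i=1-e^{\tau-t}\ne0$ for $t\ne\tau$.

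The {\sl $z$-move} varies $z_i$ at an anchor time that is not an event. Inside $W$ only $z_i$ and $x_i$ change, and $d_i(t)$ changes at rate $e^{-\mu(t-\tau)}$. The ends of $W$ do not move.

Both moves may alter the whole dynamics outside $W$. The arguments below use only $W$ and its ends.

Suppose now that $i$ has three consecutive spikes. Anchor at the middle one and shift the origin of time, so that the spikes occur at $s_-<0<s_+$. Under the $a$-move, $s_\pm$ are nonconstant analytic functions of $a=a_i$. Any fixed linear combination $J$ of the $y_j$, $j\ne i$, decays at rate $\lambda$ between events. Its means over the two intervals therefore have the form
\begin{equation}\label{mean}
\bar J^\pm=\frac{\int_0^{s_\pm}e^tJ\,dt}{e^{s_\pm}-1}={\bf p}_\pm\cdot\Gamma(s_\pm),\qquad \Gamma(s)=\frac{\big(1,\ e^{(1-\lambda)s}\big)}{e^s-1},
\end{equation}
with ${\bf p}_\pm\in\mathbb R^2$ constant along the move. Differentiating the integral shows that ${\bf p}_+\ne0$ if $J(s_+)\ne0$. Taking $J=I_i$ in Eq.~(\ref{isi}) gives
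\begin{equation}\label{F}
a=1+F_+(s_+)=F_-(s_-),\qquad F_\pm(s)=\frac{P_\pm+Q_\pm e^{(1-\lambda)s}}{e^s-1},
\end{equation}
with constants $P_\pm,Q_\pm$. Since $a$ varies, $(P_\pm,Q_\pm)\ne(0,0)$.

{\bf Proof of Lemma~\ref{sort}(a).} Suppose that $\rho_{lmn}=0$ on an open set on which the owner $i$ of $n$ fires at most once in $[t_l,t_n)$. Let $D\in\mathcal E$ be the function that agrees with $d_i$ just before $t_n$. By Eq.~(\ref{dq}),
\[
\rho_{lmn}=f(t_n)+q_mK(t_n-t_m)-D(t_n).
\]
Anchor at the spike of $i$ in $[t_l,t_n)$ or, if there is none, just before $t_n$. The $a$-move fixes $f$, $q_m$, $t_m$ and $D$, while $t_n$ sweeps an interval. Hence, at every point of the open set,
\begin{equation}\label{ident}
f+q_mK(\cdot-t_m)=D\quad\text{in }\mathcal E .
\end{equation}

If $i$ owns $m$, then it does not own $l$, and Eq.~(\ref{ident}) says that $f=d_i$ on $[t_l,t_m)$. So $1-q_l/u+q_l=d_i(t_l)$. A $z$-move anchored just before $t_l$ changes only the right side, a contradiction.

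If $i$ does not own $m$, evaluate Eq.~(\ref{ident}) at $t_m$ to get $1-q_m/u+q_m=D(t_m)$. A $z$-move anchored at a time $\tau$ just before $t_m$ fixes $t_m$ and the left side. If $i$ has no spike in $(t_m,t_n)$, the right side is $d_i(t_m)$, which changes. Otherwise $i$ has one such spike, at $t_*$ and of size $q_*=u[1-d_i(t_*^-)]$. Then $D(t_m)=d_i(t_m)+q_*K(t_m-t_*)$ changes at rate
\[
e^{-\mu(t_m-\tau)}-u\,e^{-\mu(t_*-\tau)}K(t_m-t_*)>0 ,
\]
because $K\le1$, $u<1$ and $t_*>t_m$. Both cases are contradictory. $\square$

{\bf Proof of Lemma~\ref{sort}(b).} Suppose that $\rho_{lmn}=0$ on an open set on which $i$ owns $l$ and $n$, and has exactly one spike between them, different from $m$. Anchor at this spike, place it at time $0$, and call its size $q_*$. Then $t_l=s_-$, $t_n=s_+$ and $t_m\ne0$. Let $D_-$ and $D_+=D_-+q_*K$ be the elements of $\mathcal E$ that agree with $d_i$ on $(s_-,0)$ and $(0,s_+)$. The $a$-move fixes $D_\pm$, $t_m$ and $q_m$.

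Put $G(t)=e^{-\mu t}-e^{-\lambda t}$, and fix $f_0\in\mathcal E$ with $f_0(t_m)=1-q_m/u$. Then $f=f_0+\eta G(\cdot-t_m)$ for some number $\eta$. The conditions $f(s_-)=D_-(s_-)$ and $\rho_{lmn}=0$ give two expressions for $\eta$:
\begin{equation}\label{eta}
\frac{h_-(s_-)}{G(s_--t_m)}=\frac{h_+(s_+)}{G(s_+-t_m)} ,
\end{equation}
where $h_-=D_--f_0$ and $h_+=D_+-q_mK(\cdot-t_m)-f_0$. The difference $h_+-h_-=q_*K-q_mK(\cdot-t_m)$ is not zero, because its two terms peak at different times.

In the variables $Z_\pm=e^{\kappa(s_\pm-t_m)}$, the two sides of Eq.~(\ref{eta}) have the form $\alpha_\pm+\beta_\pm/(Z_\pm-1)$ with constant coefficients. If one of $\beta_\pm$ vanished, both sides would equal the same constant, which would force $h_+=h_-$. Hence $Z_-=\Phi(Z_+)$ for an invertible M\"obius map $\Phi$ with $\Phi(1)=1$. Equation (\ref{F}) becomes
\begin{equation}\label{cont}
1+F_+(s)=F_-(\sigma(s)),\qquad \sigma(s)=t_m+\kappa^{-1}\log\Phi\big(e^{\kappa(s-t_m)}\big),
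\end{equation}
for $s$ in a real interval. The functions $F_\pm$ are meromorphic on $\mathbb C$. The identity therefore continues along every complex path that avoids the discrete set where the argument of the logarithm is $0$ or $\infty$.

We claim that the pole of $\Phi$ is $0$ or $\infty$. Otherwise it equals $e^{\kappa(s_0-t_m)}$ for some $s_0\in\mathbb C$. Along a path tending to $s_0$, the modulus $|e^\sigma|$ grows like $|s-s_0|^{-1/\kappa}$. So $|F_-(\sigma)|$ is of exact order $|s-s_0|^{1/\kappa}$ if $P_-\ne0$, and $|s-s_0|^{\lambda/\kappa}$ if $P_-=0$. By Eq.~(\ref{kappa}) neither exponent is an integer. This is impossible for the meromorphic function $1+F_+$, and the claim follows. The same argument, applied to $F_-(\sigma)-1=F_+(s(\sigma))$, shows that the pole of $\Phi^{-1}$ is $0$ or $\infty$.

If the pole of $\Phi$ is $\infty$, let $s\to+\infty$ in Eq.~(\ref{cont}). Then $|e^\sigma|\to\infty$, so the right side tends to $0$ while the left side tends to $1$. This is a contradiction.

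If the pole of $\Phi$ is $0$, then the pole $\Phi(\infty)$ of $\Phi^{-1}$ is finite and must be $0$. So $\Phi(Z)=1/Z$, and
\[
1+F_+(s)=F_-(2t_m-s)
\]
identically. As $s\to-\infty$ the right side tends to $0$, which forces $Q_+=0$ and $P_+=1$. The left side then has a pole at $s=0$. The right side is finite there, since $t_m\ne0$. This is again a contradiction. $\square$

{\bf Proof of Lemma~\ref{indep}.} Suppose that $\sum_{j\ne i}c_jw_{ij}=0$ on an open set, for a nonzero integer vector $c$. Put $J=\sum_{j\ne i}c_jy_j$. The values of the $y_j$ just before the third spike are local coordinates, so we can choose a point of the set with $J(s_+)\ne0$. Perform the $a$-move from this point, anchored at the middle spike, and write $\delta(a)=\bar J^+=\bar J^-$. By Eqs.~(\ref{mean}) and (\ref{F}), there are constant $2\times2$ matrices $B_\pm$ with
\begin{equation}\label{B}
(a-1,\delta(a))=B_+\Gamma(s_+),\qquad (a,\delta(a))=B_-\Gamma(s_-).
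\end{equation}
The second row of $B_+$ is ${\bf p}_+\ne0$.

Let $\Gamma_+$ and $\Gamma_-$ be the branches $s>0$ and $s<0$ of the curve $\Gamma$. In terms of the first coordinate $\xi=1/(e^s-1)$, they are the graphs over $\xi>0$ and $\xi<-1$ of
\[
H(\xi)=\xi\Big(\frac{\xi}{1+\xi}\Big)^{\lambda-1},\qquad\text{with}\qquad H''(\xi)=\frac{\lambda(\lambda-1)}{\xi^3}\Big(\frac{\xi}{1+\xi}\Big)^{\lambda+1}.
\]
Both have nonzero curvature everywhere. The branch $\Gamma_-$ is a closed subset of the plane, since $H\to-\infty$ as $\xi\uparrow-1$. The branch $\Gamma_+$ tends to the origin as $\xi\downarrow0$, and its curvature tends to zero there because $\lambda>2$.

If one of $B_\pm$ is singular, the points $(a,\delta(a))$ fill a straight segment. Since $\Gamma$ has no straight piece, the other matrix is singular too. By Eq.~(\ref{B}), the line containing the segment then passes through both $(1,0)$ and $(0,0)$. Hence $\delta\equiv0$, which contradicts ${\bf p}_+\ne0$.

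If both matrices are invertible, an arc of $\Gamma_+$ lies on $\mathcal C=B_+^{-1}[B_-\Gamma_--(1,0)]$. As an invertible affine image of $\Gamma_-$, the set $\mathcal C$ is an analytic curve, closed in the plane, whose curvature never vanishes. Consider the set of $s>0$ near which $\Gamma$ lies in $\mathcal C$. It is open and nonempty. It is also closed in $(0,\infty)$ by the identity theorem, because $\mathcal C$ is closed and is locally the zero set of an analytic function. Thus $\Gamma_+\subset\mathcal C$. It follows that $\mathcal C$ contains the origin and has zero curvature there, a contradiction. $\square$

\appendix

\section{Excluding exceptional networks with the same field}\label{appA}

We complete the proof of Theorem~\ref{main}. Suppose that $\theta$ is good, that each neuron fires three times, and that the field is shared with a pair $({\bf A}',\theta')$ that is not good. The second network may have simultaneous or tangential spikes. Fix ${\bf A}'$, the number $M$ of events, and the owners of every event in both networks. There are countably many choices, so it is enough to treat one.

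With these data fixed, Step 2, Eq.~(\ref{isi}) and the formula for $v_i(0)$ give $\theta=\Psi({\bf t},{\bf q})$. The function $\Psi$ is analytic for $0<t_1<\dots<t_M$ and ${\bf q}\in\mathbb R^M$.

For any $\theta'\in\mathbb R^{4N}$ and any such ${\bf t}$, impose the spikes of the second network at the times ${\bf t}$ and integrate Eq.~(\ref{model}) between them. The resulting sizes ${\bf q}(\theta',{\bf t})$, and the potentials before and after each event, are analytic in $(\theta',{\bf t})$. Choose one owner $j_n$ of each event, put $t_0=0$, and define
\[
\Sigma=\big\{(\theta',{\bf t}):\ v_{j_n}(t_{n-1}^+)<1,\ \ v_{j_n}(t_n^-)=1,\ \ n=1,\dots,M\big\}.
\]
Every actual trajectory with the chosen data gives a point of $\Sigma$. Being the zero set of analytic functions in an open set, $\Sigma$ is a countable union of connected analytic submanifolds \cite{BM}.

Given $\theta',t_1,\dots,t_{n-1}$, the time $t_n$ is a zero of an analytic function that is not identically zero. The projection $\pi(\theta',{\bf t})=\theta'$ therefore has countable fibres on $\Sigma$. By the constant rank theorem, its maximal rank on each submanifold equals the dimension of that submanifold. So all dimensions are at most $4N$. On a submanifold of dimension $4N$, analyticity makes $\pi$ a local diffeomorphism outside a null set.

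The $\theta'$ that are not good form a null set. Its preimage in $\Sigma$ thus has zero $4N$-dimensional Hausdorff measure. The same holds for the image of that preimage under the locally Lipschitz map $(\theta',{\bf t})\mapsto\Psi({\bf t},{\bf q}(\theta',{\bf t}))$. This image contains all the $\theta$ in question and does not depend on $T$. $\square$

\section{Sorting the spikes at polynomial precision}\label{appB}

We prove Theorem~\ref{large}(a). Positive constants $c,C$ depend only on the quantities listed there. We may assume $\varepsilon\le N^{-3}$, since otherwise the statement is empty.

The potentials stay in $[0,1]$ and satisfy $a_{min}-1\le\dot v_j\le a_{max}+g$ between spikes. All inter-spike intervals thus lie between $\Delta_0=1/(a_{max}+g)$ and $\Delta_1=1/(a_{min}-1)$. Each neuron fires between $3$ and $L=\lceil T/\Delta_0\rceil+1$ times in $[0,T]$. Its first $L$ spikes occur by the time $T'=L\Delta_1$, and it fires at most $L'=\lceil T'/\Delta_0\rceil+1$ times by then.

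{\bf The thresholded rule.} Test only those triples whose two measured time gaps are at least $\Delta_0/2$. For large $N$ their true gaps are at least $\Delta_0/4$, so $\rho_{lmn}$ is computed with an error at most $C_1\varepsilon$. Join the three events whenever the measured $|\rho_{lmn}|$ is at most $C_1\varepsilon$. Three consecutive spikes of one neuron are always joined. It remains to bound the probability of joining a triple whose owners are not all equal.

{\bf Influence of one synapse.} Compare two solutions that differ only in $\omega=(y_i(0),z_i(0))$, by a vector of length $\eta$. For the $r$-th spike of neuron $j$, let $s_{jr}$ be the earlier of its two times and $\delta_{jr}$ their distance, with $\delta_{j0}=0$. Put
\[
R(t)=\frac1N\sum_j\int_0^t|y_j-y_j'|\,ds .
\]
We claim that $\delta_{jr}\le C[\delta_{j,r-1}+R(s_{jr})]$. If $\delta_{j,r-1}\ge\Delta_0$, this follows from $\delta_{jr}\le\delta_{j,r-1}+\Delta_1$. Otherwise both copies of $j$ have fired $r-1$ times before $s_{jr}$. Just before $s_{jr}$ their potentials differ by at most $(a_{max}+g)\delta_{j,r-1}+gR(s_{jr})$. The lower one then rises to threshold at speed at least $a_{min}-1$, which proves the claim. Since $R$ is nondecreasing, induction gives $\delta_{jr}\le CR(s_{jr})$ for $r\le L'$.

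The size of the $r$-th spike of $j$ is a smooth function of $(y_j(0),z_j(0))$ and of the first $r$ spike times of $j$. Also, $y_j$ is the sum of $y_j(0)e^{-\lambda t}$ and one exponential pulse for each spike. Hence, for $t\le T'$,
\[
R(t)\le\frac CN\Big[\eta+\sum_{s_{jr}<t}\delta_{jr}\Big]\le\frac {C'}N\Big[\eta+\sum_{s_{jr}<t}R(s_{jr})\Big].
\]
The sum has at most $L'N$ terms. Induction over the ordered times $s_{jr}$ gives
\[
R(T')\le\frac{C'\eta}N\Big(1+\frac{C'}N\Big)^{L'N}\le\frac{C\eta}N .
\]
Thus the first $L$ spike times of every neuron are Lipschitz functions of $\omega$, with constant $C/N$. The same is true of the first $L$ spike sizes of every neuron other than $i$.

By contrast, at frozen spike times each of the first $L$ sizes of $i$ is an affine function of $\omega$ whose gradient has norm at least $c$. Indeed, this gradient is the row vector $-u(1,1)$ times a bounded number of flow and jump matrices, all with bounded inverses.

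{\bf Probability of a false triple.} At frozen times, $\rho_{lmn}$ is affine in the three sizes, with
\[
\frac{\partial\rho}{\partial q_l}=\Big(1-\frac1u\Big)\frac{G(t_n-t_m)}{G(t_l-t_m)},\qquad
\frac{\partial\rho}{\partial q_m}=K(t_n-t_m)-\frac{G(t_n-t_l)}{u\,G(t_m-t_l)},\qquad
\frac{\partial\rho}{\partial q_n}=\frac1u .
\]
None of these vanishes. For the middle one, use $K(t)\le(\lambda/\kappa)e^{-\mu t}$ and the fact that $e^{\mu t}G(t)$ increases. These bound it above by $(\lambda/\kappa-1/u)e^{-\mu(t_n-t_m)}$, which is negative since $\lambda/\kappa<2\le1/u$. By compactness, all three have modulus at least $c$ when both gaps lie in $[\Delta_0/8,T']$.

Fix an ordered triple of spikes, each specified by its neuron and its rank $r\le L$, with owners not all equal. Some neuron $i$ owns exactly one of them. Condition on everything except its pair $\omega$. If the triple can be tested at all, both gaps are at least $\Delta_0/4$ at some $\omega_0$. For $N\ge N_0$ they are then at least $\Delta_0/8$ for every $\omega$.

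Freeze all spike times, and the two sizes not owned by $i$, at their values for $\omega_0$. This turns $\rho$ into an affine function of $\omega$ with gradient of norm at least $c$. The actual $\rho(\omega)$ differs from it by a function with Lipschitz constant $C/N$. For $N\ge N_0$, therefore, $\rho$ increases with slope at least $c/2$ along every line parallel to that gradient. By Fubini's theorem,
\[
{\rm Prob}\big(|\rho|\le2C_1\varepsilon\big)\le C\varepsilon .
\]
Summing over at most $(LN)^3$ triples proves (a). $\square$

\section{Reconstructing the joint distribution of $\tilde k$ and $a$}\label{appC}

We prove Theorem~\ref{large}(b). Write $I_i=g\tilde k_iY+g\zeta_i$. In vector form, with ${\bf 1}$ the vector of ones,
\[
\zeta=\frac1N\big({\bf A}-\tilde k{\bf 1}^{\sf T}\big)y,\qquad
{\bf A}-\tilde k{\bf 1}^{\sf T}=\big({\bf A}-p{\bf 1}^{\sf T}\big)\Big({\rm Id}-\frac{{\bf 1}{\bf 1}^{\sf T}}N\Big).
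\]
An $N\times N$ matrix with independent centred entries bounded by $1$ has operator norm at most $C\sqrt N$, with probability at least $1-2e^{-N}$ (Theorem 4.4.5 of Ref.~\cite{Vershynin}). The matrix ${\bf A}-p{\bf 1}^{\sf T}$ differs from such a matrix by a diagonal matrix of norm at most $1$. The last factor above is an orthogonal projection, and $\|y\|\le\sqrt N$. On this event, therefore,
\begin{equation}\label{zeta}
\sum_i\zeta_i(t)^2\le C\qquad\text{for all }t .
\end{equation}
No independence between ${\bf A}$ and the activity $y$ is used here.

Assume also that the trains are correctly sorted. The field rebuilt from the measured $Y(0)$ and events is within $C\varepsilon$ of $Y$ in $L^1$, since there are at most $LN$ events, each of weight $1/N$. All intervals have length at least $\Delta_0$. So $\Delta^\pm$, $b_i$ and $\bar Y^\pm$ are measured with errors at most $C\varepsilon$. Comparing Eq.~(\ref{est}) with Eqs.~(\ref{isi}) and (\ref{row}) gives
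\[
\gamma_i|\hat k_i-\tilde k_i|\le|\bar\zeta_i^+|+|\bar\zeta_i^-|+C\varepsilon,\qquad
\gamma_i|\hat a_i-a_i|\le C\big(\gamma_i|\hat k_i-\tilde k_i|+|\bar\zeta_i^+|+\varepsilon\big).
\]
By Jensen's inequality, $(\bar\zeta_i^\pm)^2\le(1-e^{-\Delta_0})^{-1}\int_0^T\zeta_i^2\,dt$. Squaring, summing over $i$, and using Eq.~(\ref{zeta}) and $\varepsilon\le N^{-3}$ yields Eq.~(\ref{bound}). $\square$

\end{document}
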